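\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\tK}{\widetilde K}

\title[FM partners of a K3 surface]{Fourier--Mukai partners of a K3 surface of arbitrary Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every complex projective K3 surface, a single polarization $H$, and in fact almost any, yields all FM partners as the moduli spaces $M_H((r,H,s))$ with $r,s$ coprime. As applications, we study when this list is free of repetitions.
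\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the set $FM(X)$ of Fourier--Mukai (FM) partners of a complex projective K3 surface $X$ of any Picard number $\rho$. A primitive ample class $H$ with $(H^2)=2n$ gives a list of partners, namely the moduli spaces of stable sheaves
\[
M_H((r,H,s)),\qquad rs=n,\quad (r,s)=1,\quad r\ge s>0. \tag{$*$}
\]
Hosono, Lian, Oguiso and Yau \cite[Theorem 2.1]{HLOY2}, and independently Stellari \cite{St}, proved that for $\rho=1$ this list contains every partner exactly once.

Our main result (Theorem \ref{main}) is that \emph{every} $X$ has a polarization whose list $(*)$ contains all the partners, and that such polarizations have density one. The two applications ask whether one can also keep the words ``exactly once''. The answer depends on $d=\gcd\{(x^2)/2 : x\in NS(X)\}$.

Theorem \ref{short}, the first application, treats $\rho\ge3$ and gives a criterion valid for all $X$. Some list contains each partner exactly once if $d=1$. If $X$ is very general for its Picard lattice, the same holds unless $d>1$ has the form $2^ap^b$ with $p\equiv3 \bmod 4$. Exceptions exist for each $3\le\rho\le10$ (Example \ref{ex}). For every $X$ with $\rho\geq 3$, some list contains each partner at least once and at most four times.

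Theorem \ref{two}, the second application, gives the criterion for $\rho=2$, with a generality assumption on $X$ when $d>1$. For instance, if $\det NS(X)=-p$ with $p$ prime, then some list contains each partner exactly once if and only if the class group of $\Q(\sqrt p)$ is cyclic of order $2^a-1$.

The closest earlier results are the following. For arbitrary $\rho$, the partners are counted in \cite{HLOY1}, and \cite[Proposition 4.1]{HLOY2} writes each of them as some $M_H((r,H,s))$, with $H$ depending on the partner. For $\rho=1$, the list was extended to twisted partners by Ma \cite{Ma} and to all isotropic Mukai vectors by Nikulin \cite{Ni}. For $\rho=2$, Madonna and Nikulin \cite{MN,Ni} decide when a given moduli space is isomorphic to $X$ itself. Our use of spinor norms follows Miranda and Morrison \cite{MM}.

Section 1 collects the results that we quote. Section 2 contains the main theorem, and Sections 3 and 4 contain the two applications.

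\section{A review of FM partners and quadratic forms}

Let $X$ be a complex projective K3 surface. Put $\Lambda=H^2(X,\Z)$, $S=NS(X)$, $T=T(X)$, $V=S\otimes\Q$ and $q(x)=(x^2)/2$. Let $d$ be the greatest common divisor of the values of $q$ on $S$, let $P$ be the set of primes dividing $d$, and put $k=|P|$. We write $\tau(n)$ for the number of distinct primes dividing $n$. A \emph{polarization} is a primitive ample class. The Mukai pairing on $\Z\oplus\Lambda\oplus\Z$ is $\langle(a,x,b),(a',x',b')\rangle=(x,x')-ab'-a'b$.

\begin{theorem}[Mukai \cite{Mu1}, Orlov \cite{Or}]\label{MO}
\begin{enumerate}
\item The FM partners of $X$ are the K3 surfaces $Y$ with $T(Y)$ Hodge isometric to $T$.
\item Let $H$ be a polarization and $v=(r,H,s)$, where $r,s$ are coprime positive integers with $rs=q(H)$. Then the moduli space $M_H(v)$ of $H$-stable sheaves belongs to $FM(X)$, and $H^2(M_H(v),\Z)$ is Hodge isometric to $v^\perp/\Z v$.
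\end{enumerate}
\end{theorem}

See also \cite[Theorem 1.3]{HLOY2}. We use the Torelli theorem and the surjectivity of the period map \cite{Hu1} without further mention.

\begin{definition}
A polarization is \emph{complete} if every member of $FM(X)$ occurs in its list $(*)$, and \emph{exact} if every member occurs exactly once.
\end{definition}

\begin{theorem}[\cite{HLOY2,St}]\label{rankone}
If $\rho=1$, the ample generator of $S$ is exact.
\end{theorem}

Call $H\in S$ \emph{regular} if it is primitive, $q(H)>0$, and no $(-2)$-vector of $S$ is orthogonal to $H$. There is then a unique polarization $\bar H=\pm\omega H$ with $\omega$ in the Weyl group. By the list of $H$ we mean that of $\bar H$. For $rs=q(H)$ with $(r,s)=1$ we put $M_H(r)=M_{\bar H}((r,\bar H,s))$.

The group $O_{Hodge}(T)$ of Hodge isometries is cyclic, and the Euler function of its order divides the rank of $T$ \cite[Appendix]{HLOY1}. So its order is at most $66$. Some statements below assume the condition
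\[
\text{every element of $O_{Hodge}(T)$ acts on $T^*/T$ as $\pm1$.}\tag{$\pm$}
\]
It holds if $\rho$ is odd. It also holds for very general $X$ with given Picard lattice of rank at most $19$.

\smallskip
\noindent\emph{Notation.} A subscript $p$ on a lattice or on $V$ denotes the completion at $p$, and $\A$ is the ring of finite adeles of $\Q$. The group $SO(V_\A)\subset O(V_\A)$ consists of the elements of determinant $1$ at every prime. The reflection in $x$ is $\sigma_x(y)=y-(x,y)x/q(x)$, and the spinor norm $\theta$, with values modulo squares, is normalized by $\theta(\sigma_x)=q(x)$. For a set $I$ of primes, $\sigma_H^I\in O(V_\A)$ has component $\sigma_H$ at $p\in I$ and $1$ elsewhere. Put
\[
K_p=\{\kappa\in O(V_p):(\kappa\oplus1_T)\Lambda_p=\Lambda_p\},\qquad K=\prod_pK_p .
\]
Thus $K_p$ is the group of isometries of $S_p$ that act trivially on $S_p^*/S_p$. We write $K_p^+=K_p\cap SO(V_p)$ and $K^+=\prod_p K_p^+$.

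\begin{fact}\label{forms}
\begin{enumerate}
\item Every isometry between primitive sublattices of $\Lambda_p$ extends to $\Lambda_p$. The group $O(\Lambda_p)$ is generated by reflections $\sigma_x$ with $x\in\Lambda_p$ and $q(x)$ a unit \cite[\S4]{Kn}. In particular, $\theta(K_p)$ consists of classes of units.
\item Let $\rho\ge3$. Then $\theta$ maps $SO(V_p)$ onto $\Q_p^\times/\Q_p^{\times2}$ and, as $V$ is indefinite, maps $SO(V)$ onto $\Q^\times/\Q^{\times2}$. The kernel of $\theta$ on $SO(V)$ is dense in its kernel on $SO(V_\A)$ (strong approximation). See \cite[91:6, 101:8, 104:4]{OM}.
\end{enumerate}
\end{fact}

\begin{fact}\label{primes}
\begin{enumerate}
\item (Dirichlet, Hecke; \cite[VII.13.2]{Ne}) Let $F$ be a number field, and let $C$ be a quotient of its group of finite ideles by an open subgroup containing $F^\times$. Then $C$ is finite. For each $c\in C$, the primes of degree one whose uniformizers map to $c$ have a divergent sum of reciprocal norms.
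\item (Dirichlet, Weber \cite{We}) A primitive integral binary form of positive non-square discriminant represents infinitely many positive primes.
\end{enumerate}
\end{fact}

\section{$FM(X)$ for K3 surfaces of arbitrary Picard number}

\begin{theorem}\label{main}
Let $X$ be any projective K3 surface and $N=|FM(X)|$.
\begin{enumerate}
\item There is a polarization $H$, with $(H^2)=2n$, such that
\[
FM(X)=\{M_H((r,H,s))\mid rs=n,\ (r,s)=1,\ r\ge s>0\}.
\]
It can be chosen so that this list has at most $132N\log(66N)$ entries.
\item Suppose $\rho\ge2$, and let $\Omega\subset S\otimes\R$ be a nonempty bounded convex open subset of the ample cone. Among the polarizations in $t\Omega$, the proportion of complete ones tends to $1$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

We deduce the theorem from three propositions. The first computes the list of an arbitrary $H$. Let $2^P$ be the set of subsets of $P$, and note that every $p\in P$ divides $q(H)$.

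\begin{proposition}\label{structure}
There is a finite abelian group $C$, depending only on $S$, with the following properties. Each regular $H$ determines a surjection $\pi_H:C\times2^P\to FM(X)$ and elements $c_p(H)\in C$ for $p\notin P$, which vanish unless $p\mid q(H)$. Put
\[
c(H)=\sum_{p\notin P}c_p(H),\qquad \iota_H(c,J)=(c(H)-c,\;P\setminus J).
\]
\begin{enumerate}
\item We have $M_H(r)=\pi_H\bigl(\sum_{p\mid r,\,p\notin P}c_p(H),\ \{p\in P:p\mid r\}\bigr)$.
\item We have $\pi_H\circ\iota_H=\pi_H$, and each fibre of $\pi_H$ has at most $66$ elements. Under $(\pm)$, the fibres are the orbits of $\iota_H$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{many}
Let $\rho\ge2$ and $c\in C$. There are a set $Q_c$ of primes not dividing $2\det S$, with $\sum_{p\in Q_c}1/p=\infty$, and subsets $R_{c,p}\subset S_p$ for $p\in Q_c$, such that:
\begin{enumerate}
\item $R_{c,p}$ is stable under $\Z_p^\times$ and is the preimage of a subset of $S/p^2S$ of density at least $1/(4p)$;
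\item if a regular $H$ lies in $R_{c,p}$, then $p$ divides $q(H)$ exactly once and $c_p(H)=c$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{realize}
Let $\rho\ge2$, let $H_0$ be regular, and let $c_1,\dots,c_j\in C$ have sum $c(H_0)$, where $j\ge1$. Then there are regular vectors $H$ of arbitrarily large degree such that $q(H)$ has exactly $j$ prime factors $p_1,\dots,p_j$ outside $P$, and $c_{p_i}(H)=c_i$. Moreover, the line through $H$ can be taken arbitrarily close to the line through $H_0$ in $V_p$ for all $p\in P$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{rankone} we may assume $\rho\ge2$. In Proposition \ref{structure}, exchanging $r$ and $s$ amounts to applying $\iota_H$, so the restriction $r\ge s$ loses no partner. Hence $H$ is complete as soon as the subset sums of the $c_p(H)$ cover $C$.

(2) By Proposition \ref{many}, an incomplete $H$ avoids $R_{c,p}$ for some $c$ and all $p\in Q_c$. Fix $c$ and a finite set $Q'\subset Q_c$. By the Chinese remainder theorem, the points of $S\cap t\Omega$ avoiding $R_{c,p}$ for all $p\in Q'$ have limiting proportion at most $\prod_{p\in Q'}(1-1/(4p))$. This can be made arbitrarily small. The primitive points have limiting proportion $1/\zeta(\rho)>0$, and (2) follows.

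(1) Let $h=|C|$. We use the doubling argument of \cite{BE}. If $B\subset C$ is the set missed by the subset sums of a sequence, then after appending $c$ the missed set is $B\cap(B+c)$. Its average size over $c$ is $|B|^2/h$. So some sequence of length $i$ misses a proportion at most $(1-1/h)^{2^i}$ of $C$. For the least $i\geq 0$ with $2^i>h\log h$, it misses nothing, and $2^i\le\max(1,2h\log h)$.

Fix a polarization $H_0$, append one element to make the sum equal to $c(H_0)$, and apply Proposition \ref{realize}. This gives a complete $H$ with $\tau(q(H))=k+i+1$, whose list has $2^{k+i}$ entries. The bound follows because $2^kh\le66N$ by Proposition \ref{structure}(2).
\end{proof}

The rest of the section proves the three propositions. For $g\in O(V_\A)$, let $\Lambda^g\subset\Lambda\otimes\Q$ be the lattice with completions $(g_p\oplus1_T)\Lambda_p$. It is even and unimodular of signature $(3,19)$, and its transcendental lattice is $T$. So it is the second cohomology of a unique K3 surface $X^g$. This surface is projective, since $V$ contains positive vectors, and $X^g\in FM(X)$. Put
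\[
\tK=\{\kappa\in O(V_\A): \text{there is $\zeta\in O_{Hodge}(T)$ with $(\kappa_p\oplus\zeta)\Lambda_p=\Lambda_p$ for all $p$}\}.
\]
The group $\tK/{\pm K}$ is a subquotient of $O_{Hodge}(T)/{\pm1}$, so it is cyclic of order at most $33$. Under $(\pm)$ it is trivial, because then $1\oplus\zeta$ or $1\oplus(-\zeta)$ preserves $\Lambda$.

The next lemma is an adelic form of the counting formula of \cite{HLOY1}.

\begin{lemma}\label{cosets}
The map $g\mapsto X^g$ induces a bijection
\[
O(V)\backslash O(V_\A)/\tK\longrightarrow FM(X).
\]
\end{lemma}

\begin{proof}
A Hodge isometry $\Lambda^g\to\Lambda^{g'}$ has the form $\gamma\oplus\zeta$ with $\gamma\in O(V)$ and $\zeta\in O_{Hodge}(T)$. One exists if and only if $g'^{-1}\gamma g\in\tK$ for some $\gamma\in O(V)$. So the map is well defined and injective.

Let $Y\in FM(X)$. By Witt's theorem, a Hodge isometry $T(Y)\to T$ extends to an isometry $H^2(Y,\Q)\to\Lambda\otimes\Q$. Let $\Lambda'$ be the image of $H^2(Y,\Z)$. By Fact \ref{forms}(1), there is an isometry $\Lambda_p\to\Lambda'_p$ that is the identity on $T_p$. It has the form $g_p\oplus1_T$, and we may take $g_p=1$ for almost all $p$. Then $Y\simeq X^g$.
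\end{proof}

The following period computation is a local version of those in \cite{Mu2,Ni}. For the role of reflections, compare \cite{Hu2}.

\begin{lemma}\label{reflect}
If $H$ is regular and $I$ is the set of primes dividing $r$, then $M_H(r)\simeq X^{\sigma_H^I}$.
\end{lemma}

\begin{proof}
An element $\omega$ of the Weyl group lies in $O(V)\cap K$, and $\sigma^I_{\pm\omega H}=\omega\sigma_H^I\omega^{-1}$. So we may assume that $H$ is ample. Put $v=(r,H,s)$. Then $(a,x,b)\in v^\perp$ means $(x,H)=as+br$. Define
\[
\phi:v^\perp\to\Lambda\otimes\Q,\qquad \phi(a,x,b)=x-\frac arH .
\]
We have $\phi(a,x,b)^2=x^2-2ab$ and $\ker\phi=\Z v$, and $\phi$ is the identity on $T$. So $\phi$ is a Hodge isometry from $v^\perp/\Z v$ onto its image.

If $p\nmid r$, every class in $(v^\perp/\Z v)_p$ has a representative $(0,x,(x,H)/r)$, where $x\in\Lambda_p$ is arbitrary. Its image is $x$. If $p\mid r$, then $p\nmid s$, and we use the representatives $((x,H)/s,x,0)$. Their images are $x-(x,H)H/(rs)=\sigma_H(x)$. Thus the image of $\phi$ is $\Lambda^{\sigma_H^I}$, and Theorem \ref{MO}(2) applies.
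\end{proof}

\begin{lemma}\label{det}
If $p\notin P$, then $K_p$ contains a reflection. If $p\in P$, then every $\kappa\in K_p$ is congruent to $1$ modulo $p$ and has determinant $1$.
\end{lemma}

\begin{proof}
If $p\notin P$, there is $x\in S$ with $q(x)$ prime to $p$, and $\sigma_x\in K_p$.

Let $p\in P$. The Gram matrix $G$ of $S$ is divisible by $p$. Since $\kappa$ is trivial on $S_p^*/S_p$, we have $\kappa=1+BG$ with $B$ integral. This settles the case of odd $p$. For $p=2$, the equation $\kappa^tG\kappa=G$ gives $B+B^t+B^tGB=0$, so $B$ is symmetric modulo $2$. The diagonal entries of $G$ are divisible by $4$. Hence $\operatorname{tr}(BG)\equiv0\bmod4$, and $\det\kappa\equiv1+\operatorname{tr}(BG)\equiv1\bmod4$.
\end{proof}

\begin{lemma}\label{C}
The set $\mathcal N=SO(V)\,gK^+g^{-1}$ does not depend on $g\in O(V_\A)$. It is a normal subgroup of $SO(V_\A)$, and $C=SO(V_\A)/\mathcal N$ is finite and abelian. Conjugation by a reflection in $O(V)$ acts on $C$ as $-1$.
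\end{lemma}

\begin{proof}
For $\rho=1$ all these groups are trivial.

Let $\rho\ge3$. By Fact \ref{forms}(2), every open subgroup $U\subset SO(V_\A)$ satisfies $SO(V)U=\theta^{-1}(\Q^\times\theta(U))$. We have $\theta(gK^+g^{-1})=\theta(K^+)$, and $\theta(K_p^+)$ contains all units when $p\nmid2\det S$. Hence
\begin{equation}\label{spin}
C\simeq\A^\times/\Q^\times\A^{\times2}\,\theta(K^+).
\end{equation}
This is a finite group killed by $2$, and conjugation acts trivially on it.

Let $\rho=2$. Then $SO(V_\A)$ is abelian, and every element of $O(V_p)$ of determinant $-1$ acts on $SO(V_p)$ by inversion. Since $K^+$ is a product of local groups, $gK^+g^{-1}=K^+$. Only finiteness remains. If $V$ is isotropic, the action on an isotropic line identifies $SO(V_\A)$ with $\A^\times$; put $F=\Q$. Otherwise $V$ is a real quadratic field $F$ with a multiple of its norm form, and $SO(V)$ is the group of elements of norm $1$. By Hilbert's Theorem 90, which also holds for units at unramified primes, $x\mapsto x/\bar x$ maps the finite ideles of $F$ onto $SO(V_\A)$. In both cases $C$ is a quotient of the kind described in Fact \ref{primes}(1).
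\end{proof}

For $t\in SO(V_p)$, let $[t]_p\in C$ be the class of the adele with component $t$ at $p$ and $1$ elsewhere. For $p\notin P$, Lemma \ref{det} lets us write $\sigma_H=t_p\kappa_p$ with $t_p\in SO(V_p)$ and $\kappa_p\in K_p$. We define
\[
c_p(H)=[t_p]_p .
\]
This does not depend on the factorization. If $p\nmid q(H)$, we can take $t_p=1$. For two regular vectors $H,H'$ and $p\notin P$, we have $[\sigma_H\sigma_{H'}]_p=c_p(H)-c_p(H')$. Since $\sigma_H\sigma_{H'}\in SO(V)$ has class $0$ in $C$, we obtain
\begin{equation}\label{recip}
c(H')-c(H)=\sum_{p\in P}[\sigma_H\sigma_{H'}]_p .
\end{equation}
In particular, $c(H')=c(H)$ if the lines through $H$ and $H'$ are close enough in $V_p$ for all $p\in P$.

\begin{proof}[Proof of Proposition \ref{structure}]
By Lemma \ref{det}, the set $J=\{p\in P:\det g_p=-1\}$ depends only on the double coset $SO(V)gK$, and this double coset contains an element $t\sigma_H^J$ with $t\in SO(V_\A)$. Put $g'=t\sigma_H^J$. Another element $t'\sigma_H^J$ lies in the same double coset if and only if $t'\in SO(V)g'K^+g'^{-1}t=\mathcal Nt$. We thus have a bijection
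\[
C\times2^P\longrightarrow SO(V)\backslash O(V_\A)/K,\qquad([t],J)\longmapsto t\sigma_H^J .
\]
Let $\pi_H$ be its composite with $g\mapsto X^g$. It is surjective by Lemma \ref{cosets}, and (1) follows from Lemma \ref{reflect}.

Left multiplication by $\sigma_H\in O(V)$ gives
\[
\sigma_Ht\sigma_H^J=(\sigma_Ht\sigma_H)\,\sigma_H\sigma_H^J\in(\sigma_Ht\sigma_H)\Bigl(\prod_{p\notin P}t_p\Bigr)\sigma_H^{P\setminus J}K .
\]
By Lemma \ref{C}, this operation is $\iota_H$. So the orbits of $\iota_H$ form the set $O(V)\backslash O(V_\A)/K$. Now (2) follows from Lemma \ref{cosets}, since $-1\in O(V)$ is central and $[\tK:\pm K]\le33$, with index $1$ under $(\pm)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{many}]
Let $p\nmid2\det S$, so that $K_p=O(S_p)$. Suppose that $e,f\in S_p$ satisfy $q(e)=q(f)=0$ and $(e,f)=1$. Put
\[
R=\{x\in S_p:(x,e)\in\Z_p^\times,\ q(x)\in p\Z_p^\times\},\qquad\delta_p=\sigma_{pe+f}\,\sigma_{e+f}.
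\]
Write $x=ae+bf+y$ with $y\perp e,f$. The conditions read $b\in\Z_p^\times$ and $ab+q(y)\in p\Z_p^\times$. So $R$ is defined modulo $p^2$ and has density $(p-1)^2/p^3\ge1/(4p)$.

For $H\in R$ we have $c_p(H)=[\sigma_H\sigma_{e+f}]_p$, and we claim that this equals $[\delta_p]_p$. For $\rho\ge3$ this follows from \eqref{spin}, because both spinor norms lie in $p\Z_p^\times$. For $\rho=2$ and $H=ae+bf$, the isometry $\sigma_H\sigma_{e+f}$ multiplies $e$ by $a/b$ and $f$ by $b/a$. So it lies in $\delta_pK_p^+$.

It remains to find enough $p$ and $(e,f)$ with $[\delta_p]_p=c$. If $\rho\ge3$, a pair $(e,f)$ exists for each $p\nmid2\det S$, and $[\delta_p]_p$ corresponds under \eqref{spin} to a uniformizer at $p$. If $\rho=2$ and $V$ is isotropic, we take for $e$ one fixed primitive isotropic vector of $S$; again $\delta_p$ corresponds to a uniformizer at $p$. If $\rho=2$ and $V$ is anisotropic, we take $p$ split in $F$. The uniformizer $p$ at a prime above $p$ then maps to $\delta_p$ for one of the two choices of the line $\Q_pe$. In all cases Fact \ref{primes}(1) provides $Q_c$, and we put $R_{c,p}=R$.
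\end{proof}

\begin{proof}[Proof of Proposition \ref{realize}]
Choose distinct primes $p_i\in Q_{c_i}$ for $i<j$, and put $\Sigma=P\cup\{p_1,\dots,p_{j-1}\}$. Call $x\in S$ \emph{good} if $x\in R_{c_i,p_i}$ for all $i<j$ and, for each $p\in P$, it is close to a $\Z_p^\times$-multiple of $H_0$ in $S_p$. Here the required closeness is fixed, and is small enough for \eqref{recip} to give $c(x)=c(H_0)$ when $x$ is regular. Good vectors are primitive at the primes of $\Sigma$.

Given a good $H_1$ with $q(H_1)>0$, write $q(H_1)=n_0n_1$, where $n_0$ is composed of primes in $\Sigma$ and $n_1$ is prime to them. Let $M$ be a product of high powers of the primes in $\Sigma$. We take the powers so high that $n_0\prod_{p\in\Sigma}p$ divides $M$, and that $aH_1+Mx$ is good for all $x\in S$ and all integers $a$ prime to $M$. We look for good vectors $H$ with $q(H)=n_0\ell$, where $\ell$ is a large prime.

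\emph{Case 1: $\rho\ge3$, or $\rho=2$ and $V$ is anisotropic.} By the Chinese remainder theorem, we can take $H_1$ good and ample. No prime factor of $n_1$ lies in $P$, so there is $x\in S$ with $q(x)$ prime to $n_1$. We can also arrange that
\[
\Delta(x)=(H_1,x)^2-4q(H_1)q(x)
\]
is not a square. For $\rho=2$ it suffices that $x\notin\Q H_1$. For $\rho\ge3$ the form $\Delta$ has rank at least $2$, so it represents a non-residue modulo any large auxiliary prime, and we impose one more congruence on $x$. Then $\Delta(x)>0$ by the Hodge index theorem. The form
\[
\frac{q(aH_1+bMx)}{n_0}=n_1a^2+\frac M{n_0}(H_1,x)\,ab+\frac{M^2}{n_0}q(x)\,b^2
\]
is primitive. By Fact \ref{primes}(2), it takes infinitely many prime values $\ell\notin\Sigma$. For these, $a$ is prime to $M$, since the last two coefficients are divisible by all $p\in\Sigma$. So $H=aH_1+bMx$ is good. Put $L=\Z H_1+\Z Mx$.

\emph{Case 2: $\rho=2$ and $V$ is isotropic.} Extend the isotropic vector $e$ fixed in the previous proof to a basis $e,e'$ of $S$. Put $\mu=(e,e')$ and $\nu=q(e')$. Then
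\[
q(ye+ze')=z(\mu y+\nu z),\qquad d=\gcd(\mu,\nu).
\]
Write $H_0=y_0e+z_0e'$, where $z_0\ne0$, and let $z$ be the largest divisor of $z_0$ composed of primes in $P$. Choose $y\in\Z$ close to $y_0z/z_0$ at each $p\in P$, and such that $\mu y+\nu z$ is positive and divisible exactly once by each $p_i$. Then $H_1=ye+ze'$ is good. For $b\in\Z$, the vector $H=H_1+bMe$ is good, and
\[
q(H)/n_0=n_1+b\cdot Mz\mu/n_0 .
\]
A prime factor of $n_1$ does not divide $Mz$. If it divided $\mu$, it would divide $\nu$ and hence lie in $P$. So Dirichlet's theorem gives infinitely many prime values $\ell$. Put $L=S$.

In both cases $H$ is primitive in $S$, because it is primitive at $\Sigma$ and $q(H)$ is square-free away from $\Sigma$. It lies in the rank two lattice $L$, which is independent of $\ell$ and contains an ample class. Suppose that a $(-2)$-vector is orthogonal to $H$. Its projection $u$ to $L\otimes\Q$ is nonzero, lies in $L^*$, and has $u^2\ge-2$. The vectors of $L^*$ orthogonal to $H$ are the multiples of one vector of square $-(H^2)/|\det L|$. Hence $(H^2)\le2|\det L|$. So $H$ is regular for large $\ell$.

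Finally, put $p_j=\ell$. We have $c_{p_i}(H)=c_i$ for $i<j$, and $c(H)=c(H_0)$. Therefore $c_{p_j}(H)=c_j$.
\end{proof}

\begin{remark}
By \cite[Lemma 1.4]{HLOY2}, the entries of $(*)$ deform together with $(X,H)$. So Theorem \ref{main} exhibits all partners of $X$ as limits of the partners of Picard number one surfaces in a single polarized family.
\end{remark}

\section{First application}

In this section we look for the shortest complete lists when $\rho\ge3$. We begin with an extension of \cite[Corollary 3.4]{HLOY2}. The existence of the group structure is in substance due to Miranda and Morrison \cite{MM}.

\begin{proposition}\label{group}
Let $\rho\ne2$. Then $FM(X)$ is naturally an $\F_2$-vector space with zero element $X$. For each regular $H$, with $n=q(H)$, there are elements $\varepsilon_p(H)\in FM(X)$ such that
\[
M_H(r)=\sum_{p\mid r}\varepsilon_p(H),\qquad\sum_{p\mid n}\varepsilon_p(H)=0 .
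\]
In particular, all partners that occur in a list occur equally often. If $H$ is complete, there is a divisor $n'$ of $n$, prime to $n/n'$, such that the $M_H(r)$ with $r\mid n'$ and $(r,n'/r)=1$ run through $FM(X)$ without repetition.
\end{proposition}

\begin{proof}
Let $O'$ be the kernel of $\theta$ on $SO(V_\A)$. It is normal in $O(V_\A)$, and the quotient is abelian and killed by $2$. By strong approximation (trivially if $\rho=1$), we have $O'\subset O(V)gKg^{-1}$ for every $g$. So the double cosets in Lemma \ref{cosets} are the cosets of the normal subgroup $O(V)O'\tK$. Let $\varepsilon_p(H)$ be the class of $\sigma_H^{\{p\}}$. The formulas follow from Lemma \ref{reflect} and from $\sigma_H\in O(V)$. For the last assertion, choose a basis among the $\varepsilon_p(H)$, and let $n'$ be the part of $n$ composed of the corresponding primes.
\end{proof}

Write $|FM(X)|=2^m$. Let $w$ be the maximum, over all regular $H$, of the dimension of the span of the $\varepsilon_p(H)$ with $p\in P$.

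\begin{theorem}\label{short}
Let $\rho\ge3$.
\begin{enumerate}
\item Among the complete polarizations for which $n=q(H)$ has a prime factor outside $P$, the least value of $\tau(n)$ is $m+1+k-w$. It is attained in infinitely many degrees, and then each partner occurs $2^{k-w}$ times.
\item We have $k-w\le2$, and $k-w\le1$ under $(\pm)$.
\item $X$ has an exact polarization if and only if either $w=k$, or $m=k-1$ and some complete polarization has no prime factor of $q(H)$ outside $P$. In particular, it has one if $d=1$.
\item Assume $(\pm)$ and $d>1$. Then $w=k$ if and only if $c(H)\ne0$ for some polarization $H$. This holds if $d$ has a prime factor congruent to $1$ modulo $4$, or two distinct odd prime factors.
\end{enumerate}
\end{theorem}

\begin{proof}
Regard $2^P$ as a group under symmetric difference. Then $\pi_H$ is a homomorphism. We have $\varepsilon_p(H)=\pi_H(0,\{p\})$ for $p\in P$, and $\varepsilon_p(H)=\pi_H(c_p(H),\emptyset)$ for $p\notin P$. The restriction of $\pi_H$ to $C$ does not depend on $H$.

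(1) Let $H$ be complete, and let $n$ have $j\ge1$ prime factors outside $P$. The relation $\sum_p\varepsilon_p(H)=0$ eliminates one of them, so $m\le w+j-1$. Hence $\tau(n)=k+j\ge m+1+k-w$.

Conversely, let $H_0$ attain the maximum $w$. Since $\pi_{H_0}$ is onto, there are $c_1,\dots,c_{m-w}\in C$ whose images, together with the $\varepsilon_p(H_0)$ for $p\in P$, span $FM(X)$. Append one element to make the sum equal to $c(H_0)$. Proposition \ref{realize} gives vectors $H$ with these classes and with $\varepsilon_p(H)=\varepsilon_p(H_0)$ for $p\in P$. They are complete, and their lists have $2^{m+k-w}$ entries.

(2) Under $(\pm)$, the kernel of $\pi_H$ is generated by $(c(H),P)$. In general one divides further by the image of the cyclic group $\tK/{\pm K}$, which has order at most $2$. So the kernel has order at most $2$ under $(\pm)$, and at most $4$ in general.

(3) If $d=1$, then $w=k=0$, and (1) gives exact polarizations. If $d>1$, then (1) covers the polarizations with a prime factor of $q(H)$ outside $P$, and the other lists have $2^{k-1}$ entries.

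(4) By the description of the kernel in (2), the $\varepsilon_p(H)$ with $p\in P$ are independent if and only if $c(H)\ne0$.

Under the last hypothesis, $d$ has a divisor $D\equiv1\bmod4$ that is a prime or a product of two distinct primes. Using Hilbert symbols, put
\[
\chi_D(t)=\prod_\ell(D,\theta(t_\ell))_\ell\qquad(t\in SO(V_\A)).
\]
This character is trivial on $SO(V)$ by reciprocity, since $D>0$. For $\ell\nmid D$ it is trivial on $K_\ell^+$ by Fact \ref{forms}(1), since $\ell$ is unramified in $\Q(\sqrt D)$. For $\ell\mid D$, Lemma \ref{det} shows that $K_\ell$ is a pro-$\ell$ group, so $\theta$ is trivial on it. Thus $\chi_D$ is a character of $C$.

Fix a polarization $H$ and a prime $p\mid D$. As $\rho\ge3$, the space $V_p$ represents at least three of the four square classes. So there is $y\in V_p$ with $(D,q(H)q(y))_p=-1$. Choose a polarization $H'$ whose line is close to that of $y$ at $p$, and close to that of $H$ at the other primes of $P$. By \eqref{recip}, $\chi_D(c(H')-c(H))=-1$. Hence $c(H)$ or $c(H')$ is nonzero.
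\end{proof}

\begin{example}\label{ex}
Let $3\le\rho\le10$ and $S=\langle6\rangle\oplus A_{\rho-1}(-39)$. This is the Picard lattice of a K3 surface \cite[Corollary 2.9]{Mo}, and we take $X$ satisfying $(\pm)$. We claim that \emph{$X$ has two partners and no exact polarization}.

Here $P=\{3\}$. For $p\ne3,13$, the sublattice $A_2(-39)$ represents all $p$-adic units, so $\theta(K_p^+)$ consists of all classes of units. As above, $\theta(K_3^+)$ is trivial. An element of $K_{13}^+$ is the identity on the hyperplane $13S_{13}^*/13S_{13}$ of $S/13S$ and has determinant $1$. So it is unipotent modulo $13$, and its spinor norm is trivial. By \eqref{spin}, $C$ is the quotient of $\F_3^\times/\F_3^{\times2}\times\F_{13}^\times/\F_{13}^{\times2}$ by $-1$. Thus $C\simeq\Z/2$, with nontrivial character $\chi_{13}$, and $|FM(X)|=2$.

A generator $H_0$ of $\langle6\rangle$ has $q(H_0)=3$, so $c(H_0)=0$. Since $13$ is a square in $\Q_3$, formula \eqref{recip} gives $c(H)=0$ for all $H$. Hence $w=0$, while $k=m=1$. The claim follows from Theorem \ref{short}(3).
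\end{example}

\section{Second application}

Now let $\rho=2$. The group $C$ need no longer be killed by $2$. If $d=1$, let $\bar C$ be the quotient of $C$ by the image of $\tK\cap SO(V_\A)$; under $(\pm)$ we have $\bar C=C$. Let $c_0\in\bar C$ be the image of $c(H)$, which does not depend on $H$ by \eqref{recip}.

\begin{theorem}\label{two}
Let $\rho=2$. In each of the following cases, the stated condition is necessary and sufficient for $X$ to have an exact polarization.
\begin{enumerate}
\item If $d=1$: either $c_0\notin2\bar C$ and $|\bar C|$ is a power of $2$, or $c_0\in2\bar C$ and $\bar C\simeq(\Z/2)^b\oplus\Z/(2^a-1)$ for some $a\ge1$, $b\ge0$.
\item If $d>1$, $(\pm)$ holds and $C\ne0$: $|C|$ is a power of $2$, and $c(H)\notin2C$ for some polarization $H$.
\item If $d>1$, $(\pm)$ holds and $C=0$: for some polarization $H$, all prime factors of $q(H)$ lie in $P$.
\end{enumerate}
\end{theorem}

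The proof rests on a lemma about finite groups. For related uses of cyclotomic units in the study of subset sums, see \cite{CG}.

\begin{lemma}\label{sums}
Let $G$ be a finite abelian group and $g_0\in G$. Consider sequences $g_1,\dots,g_j$ with $j\ge1$ and sum $g_0$, such that each $g\in G$ arises as a subset sum exactly once if $2g\ne g_0$, and exactly twice if $2g=g_0$.
\begin{enumerate}
\item If $g_0\notin2G$, such a sequence exists if and only if $|G|$ is a power of $2$.
\item If $g_0\in2G$, one exists if and only if $G\simeq(\Z/2)^b\oplus\Z/(2^a-1)$ for some $a\ge1$, $b\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{two}]
Let $j$ be the number of prime factors of $q(H)$ outside $P$.

(1) By Lemma \ref{det}, we have $\tK=(\tK\cap SO(V_\A))K$. So the proof of Proposition \ref{structure} identifies $FM(X)$ with the set of orbits of $c\mapsto c_0-c$ on $\bar C$. If $j\ge1$, the entries of the list correspond to pairs of complementary sets of primes dividing $q(H)$. Hence $H$ is exact if and only if the images of the $c_p(H)$ form a sequence as in Lemma \ref{sums}, for $G=\bar C$ and $g_0=c_0$. Every such sequence lifts to a sequence in $C$ with sum $c(H)$, and so it is realized by Proposition \ref{realize}. If $H$ is exact with $j=0$, then $c_0=0$ and $|FM(X)|=1$. So $\bar C=0$, and the condition holds with $a=1$, $b=0$.

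(2), (3) Here $\iota_H$ has no fixed points. By Proposition \ref{structure}, $H$ is exact if and only if the $2^j$ subset sums of the $c_p(H)$ run through $C$ exactly once. For $C=0$ this means $j=0$. For $C\ne0$ it forces $j\ge1$. It also forces $c(H)\notin2C$, since otherwise some subset and its complement would have the same sum. Now apply Lemma \ref{sums}(1) and Proposition \ref{realize}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sums}]
(1) A sequence of this kind has $2^j=|G|$. Conversely, let $|G|=2^j$. Choose a composition series $0=G_0\subset\dots\subset G_j=G$ with $g_0\notin G_{j-1}$. Take $g_i\in G_i\setminus G_{i-1}$ for $i<j$, and put $g_j=g_0-\sum_{i<j}g_i$.

(2) Suppose that a sequence exists. Write $g_0=2g_*$, $|G[2]|=2^b$ and $B=2G$. Counting subsets gives $2^j=|G|+2^b=2^b(|B|+1)$. So $|B|=2^a-1$ with $a=j-b\ge1$, and $G=G[2]\oplus B$. We must show that $B$ is cyclic.

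Suppose that $|B|=p^e$ with $p$ prime and $e\ge2$. If $e$ is even, then $p^e+1\equiv2\bmod4$. If $e$ is odd, then $p^e+1$ has the odd factor $(p^e+1)/(p+1)>1$. Both contradict $p^e+1=2^a$. So we may assume that $|B|$ has two distinct prime factors.

Let $\chi$ be a nontrivial character of $G$ of odd order. Summing $\chi$ over the subset sums gives
\[
\prod_{i=1}^j(1+\chi(g_i))=2^b\chi(g_*).
\]
If $\eta\ne1$ is a root of unity of odd order, then $1+\eta=(1-\eta^2)/(1-\eta)$ is an algebraic unit. Hence $Z(\chi)=\{i:\chi(g_i)=1\}$ has exactly $b$ elements. It follows that $Z(\chi)=Z(\chi^u)$ whenever $\chi^u\ne1$. Two characters of different odd prime orders are both powers of their product. Since $|B|$ has two prime factors, $Z(\chi)$ is therefore the same for all $\chi$. As $j>b$, some $g_i$ is killed by no $\chi$. Its component in $B$ generates $B$.

Conversely, let $G=(\Z/2)^b\oplus B$, where $B$ is cyclic of order $2^a-1$ with generator $g$. The sequence $g,2g,\dots,2^{a-1}g$ has sum $0$. Its subset sums give $0$ twice and every other element of $B$ once. Change the signs of the terms $2^ig$ with $i$ in a set $I$. This translates the subset sums by $g_*=-\sum_{i\in I}2^ig$ and changes the total to $2g_*$. We can choose $I$ so that $2g_*=g_0$. Finally, append a basis of $(\Z/2)^b$, and add the sum of this basis to the first term. The resulting sequence has the required properties.
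\end{proof}

\begin{corollary}
Let $\rho=2$ and $\det NS(X)=-p$ with $p$ prime. Then $X$ has an exact polarization if and only if the class group of $F=\Q(\sqrt p)$ is cyclic of order $2^a-1$ for some $a\ge1$.
\end{corollary}

\begin{proof}
Here $p\equiv1\bmod4$ and $d=1$. Condition $(\pm)$ holds because $T^*/T\simeq\Z/p$. The lattice $S$ is a fractional ideal of $\mathcal O_F$ with a multiple of the norm form, and $S^*=S/\sqrt p$. So $K_\ell^+$ consists of the units $u$ of $\mathcal O_F\otimes\Z_\ell$ of norm $1$ with $u\equiv1\bmod\sqrt p$. This is the image of $(\mathcal O_F\otimes\Z_\ell)^\times$ under $x\mapsto x/\bar x$: for $\ell\ne p$ use Hilbert's Theorem 90, and for $\ell=p$ take $x=1+u$. On finite ideles, the kernel of $x\mapsto x/\bar x$ is $\A^\times=\Q^\times\widehat\Z^\times$. Hence $C$ is the class group of $F$. It has odd order by genus theory, so $c_0\in2C$, and Theorem \ref{two}(1) applies.
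\end{proof}

For example, the class numbers for $p=229,401,577$ are $3,5,7$. So exact polarizations exist for $p=229$ and $p=577$, but not for $p=401$. In this situation Proposition \ref{structure} gives $|FM(X)|=(|C|+1)/2$, in agreement with \cite{HLOY1}.

Two points about $\rho=2$ are not settled here.

\begin{question}
What is the criterion for an exact polarization when $\rho=2$, $d>1$ and $(\pm)$ fails? Can the logarithm in Theorem \ref{main}(1) be removed for $\rho=2$, as Theorem \ref{short} removes it for $\rho\ge3$?
\end{question}

\begin{thebibliography}{HLOY2}

\bibitem[BE]{BE} L. Babai and P. Erd\H os, \emph{Representation of group elements as short products}, Ann. Discrete Math. 12 (1982), 27--30.

\bibitem[CG]{CG} A. Ciprietti and F. Glaudo, \emph{On the determination of sets by their subset sums}, arXiv preprint, 2023.

\bibitem[HLOY1]{HLOY1} S. Hosono, B. H. Lian, K. Oguiso and S.-T. Yau, \emph{Fourier--Mukai number of a K3 surface}, arXiv:math/0202014.

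\bibitem[HLOY2]{HLOY2} S. Hosono, B. H. Lian, K. Oguiso and S.-T. Yau, \emph{Fourier--Mukai partners of a K3 surface of Picard number one}, arXiv:math/0211249.

\bibitem[Hu1]{Hu1} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Hu2]{Hu2} D. Huybrechts, \emph{Motives of isogenous K3 surfaces}, Comment. Math. Helv. 94 (2019), 445--458.

\bibitem[Kn]{Kn} M. Kneser, \emph{Quadratische Formen}, Springer, 2002.

\bibitem[Ma]{Ma} S. Ma, \emph{Twisted Fourier--Mukai number of a K3 surface}, arXiv:0804.4735.

\bibitem[MN]{MN} C. G. Madonna and V. V. Nikulin, \emph{On correspondences of a K3 surface with itself. IV}, arXiv:math/0606289.

\bibitem[MM]{MM} R. Miranda and D. R. Morrison, \emph{The number of embeddings of integral quadratic forms I, II}, Proc. Japan Acad. Ser. A 61 (1985), 317--320; 62 (1986), 29--32.

\bibitem[Mo]{Mo} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984), 105--121.

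\bibitem[Mu1]{Mu1} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties, Oxford University Press, 1987, 341--413.

\bibitem[Mu2]{Mu2} S. Mukai, \emph{Duality of polarized K3 surfaces}, in: New trends in algebraic geometry (Warwick, 1996), Cambridge University Press, 1999, 311--326.

\bibitem[Ne]{Ne} J. Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem[Ni]{Ni} V. V. Nikulin, \emph{Correspondences of a K3 surface with itself via moduli of sheaves. I}, arXiv:math/0609233.

\bibitem[OM]{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem[Or]{Or} D. Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997), 1361--1381.

\bibitem[St]{St} P. Stellari, \emph{Some remarks about the FM-partners of K3 surfaces with Picard numbers 1 and 2}, arXiv:math/0205126.

\bibitem[We]{We} H. Weber, \emph{Beweis des Satzes, dass jede eigentlich primitive quadratische Form unendlich viele Primzahlen darzustellen f\"ahig ist}, Math. Ann. 20 (1882), 301--329.

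\end{thebibliography}

\end{document}
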